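# Uniqueness of Large Braneworld Black Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between two Karch-Randall branes there is an exact black string, whose holographic stress tensor contains no Hawking radiation. This string has been expected to be the unique solution when the black hole is large. We prove this for static, spherically symmetric five-dimensional solutions whose horizon joins the two branes: if the critical impact parameter for light is bounded below and the horizon area is large enough, the solution is exactly the uniform string. We assume neither stability nor closeness to the string. For flat and hyperbolic horizons we prove uniqueness at every temperature. For spherical horizons we also obtain a sharp inequality between area, temperature and impact parameter.

## 1. Introduction

Almost sixty years ago, Israel showed that a static vacuum black hole in four dimensions is determined by its mass [1]. With an extra dimension this simplicity is lost. Black strings can be unstable [2], and the instability gives rise to new, nonuniform, static solutions [3]. Thus, when we find an exact solution in a higher dimensional theory, we still have to ask whether it is the relevant one.

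For braneworlds the question has a particular significance. A classical solution of the Randall-Sundrum (RS) model [4] is conjectured to describe a quantum corrected geometry on the brane [5]. Black holes localized on the RS brane have been constructed numerically [6], but an exact test becomes possible if the tension is lowered to give a Karch-Randall (KR) brane [7]. A Schwarzschild-adS black string can then be stretched between two branes, and is linearly stable for large mass [8]. Gregory, Ross and Zegers found that its holographic stress tensor merely renormalizes the cosmological constant, so that the black hole does not radiate [9]. The same string is now a standard background in wedge holography [10].

There is a caveat, raised in [9] and again at the close of Gregory's lectures [11]: some other bulk solution might be the correct one. Both works answer it with the expectation that a large brane black hole has a unique stable regular geometry.

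The evidence so far has been indirect. Linear stability [8] does not exclude solutions far from the string. For small black holes, other phases have been found, numerically in the absence of branes [12] and in the limit of many dimensions [13]. Kodama characterized the string among bulks which are foliated by vacuum branes [14]. The closest rigorous work concerns the unwarped string on a small circle, inside a cavity, where Albertini, Platt and Wiseman began a uniqueness programme, and Albertini and Platt proved uniqueness in a small neighbourhood of the string [15].

Here we prove a global uniqueness theorem for the KR string. Several of the tools are adapted from earlier work. Comparing the gradient of a potential with that of a model solution is a standard method for static metrics [1, 16]. A harmonic radial coordinate was used for black strings by Harmark and Obers [17], and focusing in the optical metric was used in [18]. The new elements are a gradient identity for which the warped string is the extremal case, a sharp inequality along the horizon, and a set of integral estimates which carry these through the photon sphere.

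We first describe the setting and state the results. We then extract three general consequences of the Einstein equations, which quickly settle flat and hyperbolic horizons. Finally, we treat large spherical black holes, and discuss what remains open.

## 2. Some Karch-Randall Essentials

We set the bulk adS length to one, and consider static vacuum metrics

$$ds^2=N^2dt^2-\gamma-R^2\,d{\bf x}_\kappa^2 . \tag{2.1}$$

Here $d{\bf x}^2_\kappa$ is a surface of constant curvature $\kappa=0,\pm1$, and $N$, $R$ and the metric $\gamma$ live on a two-dimensional base $\Sigma$. The branes are $\mathbb Z_2$-symmetric, with tensions $\tanh\rho_\pm$ in units of the critical RS tension, where $\rho_\pm>0$. The black string is

$$ds^2=\cosh^2\!\rho\left[V dt^2-\frac{dr^2}{V}-r^2d{\bf x}_\kappa^2\right]-d\rho^2,\qquad V=\kappa+r^2-\frac{2M}{r}, \tag{2.2}$$

with $-\rho_-\le\rho\le\rho_+$. If its horizon is at $r_+$, its surface gravity is $(3r_+^2+\kappa)/2r_+$.

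By a *solution* we will mean any metric (2.1) with the following properties.

1. $\Sigma$ is a half strip. Its sides are the two branes, and its end is a nondegenerate horizon $H$, with surface gravity $\kappa_H$. We have $R>0$ everywhere, and $N>0$ off $H$.

2. The Euclidean section $g$, with time period $2\pi/\kappa_H$, is smooth and obeys ${\rm Ric}=-4g$. On the branes it obeys the Israel equations $K_{ab}=\tanh\rho_\pm\, g_{ab}$, with outward normal $n$.

3. Far from $H$ there are coordinates $(r,\rho)$ in which the metric differs from (2.2) with $M=0$ by $O(r^{-2})$. The same holds for its first three derivatives, with norms taken in the background metric.

The last condition is weaker than the $r^{-3}$ falloff of the mass term.

Write $\nu=\ln N$ and $\sigma=\ln R$, and introduce the potential for null geodesics,

$$E=e^{2u}=N^2/R^2 .$$

With $\Delta$ the Laplacian of $g$, the Einstein and Israel equations give

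$$\Delta\nu=4,\qquad \Delta\sigma=4+\frac{\kappa}{R^2},\qquad \Delta u=-\frac{\kappa}{R^2},\qquad \partial_n\nu=\partial_n\sigma=\tanh\rho_\pm . \tag{2.3}$$

We measure the size of a solution in two ways:

$$r_A^2=\frac1{\mathcal V}\int_H R^2dl,\qquad b=\inf_\Sigma \frac RN,\qquad\text{where}\quad \mathcal V=\int_{-\rho_-}^{\rho_+}\cosh^2\!\rho\,d\rho .$$

The first is the area radius, which equals $r_+$ on the string. For $\kappa=1$, the second is the critical impact parameter, below which light meets no centrifugal barrier. Since $E\to1$ at infinity, $b\le1$. The spherical string has $b^{-2}=1+1/27M^2$, and hence

$$\kappa_H^2b^2=\frac{27(1+r_+^2)^2}{4(3r_+^2+4)}, \tag{2.4}$$

which increases from $27/16$ to infinity with $r_+$.

We can now state our results.

* **A. Large spherical black holes.** Let $\kappa=1$, and fix the tensions and any $b_0>0$. There is an $r_c$ such that every solution with $b\ge b_0$ and $r_A\ge r_c$ is the string (2.2).

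* **B. Flat and hyperbolic black holes.** If $\kappa=0$ or $-1$, every solution is the string (2.2).

* **C. A sharp area bound.** Let $\kappa=1$ and $\kappa_H^2b^2>27/16$, and let $r_*$ be the radius of the string with the same value of $\kappa_Hb$. Then $r_A\ge r_*$, with equality only for the string.

The condition on $b$ in A is mild. Every spherical string with positive specific heat has $b^2>4/5$, whereas $b_0$ can be as small as we like.

## 3. Gravity in the wedge

### 3.1 The gradient identity

Let $f$ be a function on $\Sigma\setminus H$ with

$$\Delta f=-c\,\kappa/R^2,\qquad \partial_nf=0,\qquad c=0\text{ or }1 .$$

Set $q=|\nabla f|$ and $\zeta=e^z=Nq$. On a brane, $\partial_nq^2=-2q^2\tanh\rho_\pm$, so by (2.3) $\zeta^2$ also obeys a Neumann condition.

Where $q\ne0$, take an orthonormal frame on $\Sigma$ with $e_1=\nabla f/q$, and let subscripts $1,2$ denote components in this frame. Put $j=f_{22}/q$ and $K=c\kappa/(R^2q)$. The Hessian of $f$ has the component $q\nu_1$ along Euclidean time, and $q\sigma_1$ along each transverse direction. The Bochner formula and the equation for $f$ therefore read

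$$\Delta\ln q=-(\ln q)_1^2+j^2+\nu_1^2+2\sigma_1^2+2K\sigma_1-4,\qquad z_1+j+2\sigma_1=-K .$$

Adding $\Delta\nu=4$ to the first equation removes the cosmological constant. Substituting $\nu_1=u_1+\sigma_1$, and eliminating $\sigma_1$ with the second, we find

$$\Delta z=\tfrac32j^2-z_1^2-\tfrac12(z_1+K)^2+2u_1z_1 . \tag{3.1}$$

On the string, $j=0$ for any function of $r$, so nothing is lost there by dropping the first term. We will use (3.1) in two ways.

First take $f=u$. Suppose that $\zeta^2\le Z(E)$ near a point off $H$, with equality at that point and $Z>0$. There we have

$$z_1=\frac{qE}{Z}\frac{dZ}{dE},\qquad K=\frac{\kappa qE}{Z},\qquad \Delta z\le\tfrac12\Delta\ln Z(E).$$

This is true also on a brane, because both functions have zero normal derivative. Inserting these relations in (3.1) gives the contact condition

$$4Z\frac{d^2Z}{dE^2}\ge\left(\frac{dZ}{dE}\right)^2-\kappa^2,\qquad\text{equivalently}\qquad \frac{d^2Z^{3/4}}{dE^2}\ge-\frac{3\kappa^2}{16\,Z^{5/4}} . \tag{3.2}$$

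Second, take $f$ harmonic, and let $y=(\zeta/\kappa_H)^{3/2}$. Then (3.1) gives

$$\Delta y\ge 2u_1y_1+y_2^2/y . \tag{3.3}$$

### 3.2 The horizon

Near $H$, write $\gamma=ds^2+J^2dl^2$, with $s$ the distance from $H$. Suppose that $f=u-U$, where $U$ is smooth on the Euclidean section and $\partial_nU=0$. Expand

$$N=\kappa_Hs\left(1+\tfrac16a_1s^2\right),\quad J=1+\tfrac12a_2s^2,\quad R=R(l)\left(1+\tfrac12a_3s^2\right),\quad U=U(l)+\tfrac12a_4s^2,$$

up to higher orders. With a dot for $d/dl$, the field equations on $H$ are

$$a_1+a_2+2a_3=4,\qquad a_2+\ddot R/R=2,$$

$$2a_3+\ddot\sigma+2\dot\sigma^2=4+\kappa/R^2,\qquad 2a_4+\ddot U+2\dot\sigma\dot U=-(1-c)\kappa/R^2 .$$

To order $s^2$ we have $E=\kappa_H^2s^2/R^2$ and

$$\zeta^2=\kappa_H^2\left[1+\left(a_1-2a_3-2a_4+(\dot\sigma+\dot U)^2\right)s^2\right].$$

Eliminating the $a_i$, and setting $T=\dot\sigma+\dot U/3$, gives

$$\left.\frac{d\zeta^2}{dE}\right|_H=3R^2\left(\dot T+2T^2-2\right)+\tfrac13R^2\dot U^2-(1+c)\kappa . \tag{3.4}$$

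The horizon meets the branes orthogonally, so $T$ runs from $-\tanh\rho_-$ to $\tanh\rho_+$.

An upper bound on the slope (3.4) forces the area to be large. To see this, suppose that

$$\dot T\le2(1-T^2)-(1-\phi)\,\hat r^2/R^2 \tag{3.5}$$

for a constant $\hat r$ and a function $\phi\ge0$. Where $T$ lies between its end values, write $T=\tanh\theta$ and $X=\cosh^2\theta$. Then

$$X\dot\theta\le 2X-(1-\phi)\frac{\hat r^2X^2}{R^2}\le\frac{R^2}{\hat r^2}+\phi\,\frac{\hat r^2X^2}{R^2},$$

where the last step completes a square. The integral of $X\dot\theta$ over this part of $H$ is $\mathcal V$. Hence

$$\mathcal V\le\mathcal V\,\frac{r_A^2}{\hat r^2}+\max_\pm\cosh^4\!\rho_\pm\int_H\phi\,\frac{\hat r^2}{R^2}\,dl . \tag{3.6}$$

If $\phi=0$, this says that $r_A\ge\hat r$. Equality requires $R=\hat r\cosh\theta$ and $\dot\theta=1$ along the whole of $H$, so that $H$ has the geometry of the string horizon.

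**Equality in fact forces the whole solution to be the string.** We use the familiar fact that an analytic static metric is determined by its horizon (see for example [19]), which here can be checked directly. In the expansion in $s$, the Einstein equations fix the $s^m$ coefficients of $\ln J$ and $\sigma$, and then that of $\ln(N/\kappa_Hs)$, in terms of lower coefficients. The factors multiplying them are $m^2$ and $m(m+1)$ respectively, which do not vanish. Einstein metrics are analytic in the interior [20]. The solution therefore agrees with the string near $H$, up to a constant factor in $N$, and $\gamma$ has curvature $-1$ everywhere.

Now develop $\Sigma$ into the hyperbolic plane. The horizon becomes a geodesic segment of length $\rho_-+\rho_+$. The branes become rays orthogonal to it, with curvatures $\tanh\rho_\pm$. Together these form the boundary of the base of (2.2). The developing map is proper, since by property 3 every point lies within a bounded distance of a brane. It is thus a local isometry of degree one onto that base, and so an isometry. Analyticity then identifies $N$ and $R$ everywhere, and property 3 fixes the constant factor.

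### 3.3 Light rays

Radial light rays are geodesics of the optical metric $\gamma/N^2$. In this metric the branes are geodesic, by the Israel equations, and $H$ is infinitely far away.

Take a curve $C_r$ of large constant $r$, and bend it by $O(r^{-2})$ so that it meets the branes orthogonally. Let $x$ be the optical distance inwards from $C_r$. We follow each normal ray from $C_r$ until it ceases to minimize $x$. Up to a set of measure zero, these rays cover the region inside $C_r$ exactly once. This is the usual statement about the cut locus, applied after doubling across the branes.

Label the rays by proper length $l$ on $C_r$. Let $J\,dl$ be their proper separation, and let $\mathcal A=JR^2$. With the affine parameter $d\lambda=N^2dx$, the vacuum Raychaudhuri equation is

$$J_{\lambda\lambda}/J+2R_{\lambda\lambda}/R=0 .$$

In terms of the parameter $dv=E\,dx=d\lambda/R^2$, this becomes

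$$\left(\mathcal A^{-1/2}\right)_{vv}=\tfrac34\,(J_v/J)^2\,\mathcal A^{-1/2}\ge0 .$$

Choose the initial value of $v$ on each ray so that $(v^2\mathcal A)_v=0$ on $C_r$. By property 3, this value is $(1+o(1))/r$. Convexity then shows that $v^2\mathcal A$ is nonincreasing. We may therefore write

$$\mathcal A\,dl=\frac{a\,d\omega}{v^2},\qquad 0<a\le1, \tag{3.7}$$

where $a$ is nonincreasing along each ray, and $d\omega=v^2R^2dl|_{C_r}$ has total mass $\mathcal V+o(1)$. The area element $dA$ of $\gamma$ obeys

$$R^{-2}\cdot NR^2\,dA=a\,dv\,d\omega/v^2 . \tag{3.8}$$

For large $x_1$, the level set $x=x_1$ lies in a thin collar of $H$ and separates $H$ from infinity. It therefore projects onto $H$. By the coarea formula, for almost every $x_1$,

$$\mathcal V\,r_A^2\le(1+o(1))\int_{\text{rays reaching }x_1}\frac{a\,d\omega}{v^2}, \tag{3.9}$$

where the error vanishes as $x_1\to\infty$.

As a first application, suppose that $N|\nabla u|\le\bar\zeta(E)$. Then $|dE/dx|\le2E\bar\zeta$, so $dv\ge|dE|/2\bar\zeta$ along a ray. The rays in (3.9) run from $E\simeq1$ to $E\simeq0$. Letting first $x_1$ and then $r$ tend to infinity gives

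$$\frac1{r_A}\ge\int_0^1\frac{dE}{2\bar\zeta(E)} . \tag{3.10}$$

## 4. Temperature, shadow and area

In this section $f=u$. On the string, with $v=1/r$, we have $E=1+\kappa v^2-2Mv^3$. Between the horizon and the maximum of $E$,

$$\zeta=-\tfrac12\,dE/dv=3Mv^2-\kappa v .$$

The function $Z(E)=\zeta^2$ has $dZ/dE=\kappa-6Mv$, and satisfies (3.2) with equality. Its slope at the horizon is $-3r_+^2-2\kappa$. Both of these properties are unchanged by a constant rescaling of $N$.

Now take any solution, and choose a comparison string of radius $r_*$ as follows.

* For $\kappa\le0$, $u$ is subharmonic, so $E<1$ and $b=1$. We take the string with the same $\kappa_H$.
* For $\kappa=1$, we take the string with the same $\kappa_Hb$, and rescale its lapse to match $\kappa_H$ and $b$ separately.

In either case we obtain a function $Z_*$ on $[0,b^{-2}]$, with $Z_*(0)=\kappa_H^2$. We claim that

$$\zeta^2\le Z_*(E) . \tag{4.1}$$

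If not, consider

$$Z^{3/4}=Z_*^{3/4}+\lambda(2-b^4E^2)$$

with the smallest $\lambda>0$ for which $\zeta^2\le Z$. We have $\zeta=\kappa_H$ on $H$ and $\zeta\to0$ at infinity, so contact occurs at a point of $\Sigma\setminus H$. There $\nabla u\neq0$, and hence $E<b^{-2}$. However, the added term is positive and strictly concave, so $Z$ violates the second form of (3.2). This proves (4.1).

Since (4.1) is an equality on $H$, the slope (3.4) is at most $-3r_*^2-2\kappa$. This is precisely (3.5) with $T=\dot\sigma$, $\phi=0$ and $\hat r=r_*$. Thus $r_A\ge r_*$, with equality only for the string, which proves **C**.

For $\kappa\le0$, we can also insert (4.1) into (3.10). The integral is $\int dv=1/r_*$, so $r_A\le r_*$. Equality must therefore hold, which proves **B**.

This last step fails for $\kappa=1$, because $E$ reaches its maximum at the photon sphere rather than at infinity. We will need a different radial coordinate to get past this, together with two simple bounds.

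First, the minimum of $R$ on $H$ lies between the branes, as the tensions are positive. There $T=0$ and $\dot T\ge0$, so (3.5) gives

$$R^2\ge r_*^2/2\quad\text{on }H. \tag{4.2}$$

Second, $Z={\rm const}-2E$ violates (3.2). The contact argument then gives $\zeta^2+2E\le\max(\kappa_H^2,2/b^2)$ for any solution. By (3.10),

$$r_A\le2\max\left(\kappa_H,\sqrt2/b\right). \tag{4.3}$$

## 5. Large black holes

Now let $\kappa=1$ and $b\ge b_0$. By (4.3), a large area implies a large $\kappa_H$. Let $r_0$ be the radius of the large string with this surface gravity, so that

$$\kappa_H=\tfrac12(3+\epsilon)\,r_0,\qquad \epsilon=r_0^{-2}\ll1 .$$

From (2.4) we have $1+r_*^2\ge b_0^2r_0^2$, and so (4.2) gives

$$R\ge b_0r_0/2\quad\text{on }H. \tag{5.1}$$

From here on, $C$ denotes a constant depending only on $b_0$ and $\rho_\pm$, and $\asymp$ means equality up to such constants. We will define a norm $\|S\|$ for the departure from the string, and show that $\|S\|\le C\epsilon\|S\|$.

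### 5.1 A radial coordinate

For $0<p<3$ and small $\lambda>0$, the function $r^{-p}(1+\lambda\rho^2)$ is a barrier at large $r$. Its Laplacian is below a negative multiple of $r^{-p}$, and its normal derivative on the branes is positive.

Solve $\Delta U=-R^{-2}$ on larger and larger parts of the Euclidean section, with $\partial_nU=0$ on the branes and $U=0$ on the outer boundary. These solutions are uniformly bounded. Otherwise, on dividing by their maxima and using the barrier, we would obtain a nonzero harmonic function decaying at infinity. In the limit we get a smooth $U\ge0$, with $U$ and $|\nabla U|$ of order $r^{-2}$.

Our radial coordinate is

$$h=u-U .$$

It is harmonic, and runs from $-\infty$ on $H$ to $0$ at infinity. The barrier gives $h=O(r^{-5/2})$.

It has no critical points. Indeed, on the annulus obtained by doubling $\Sigma$ across the branes, the maximum principle shows that each set $\{h>h_1\}$ and $\{h<h_1\}$ is connected. Near a critical point these sets would alternate in at least four sectors [21], contradicting the Jordan curve theorem.

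We now take $f=h$ in section 3. Then $y=1$ on $H$ and $y\to0$ at infinity, so (3.3) shows that $0<y<1$ off $H$.

The flux of $h$ through each of its level curves is $\Phi=\kappa_H\mathcal Vr_A^2$. Define level averages and bulk integrals by

$$\langle X\rangle(h)=\frac1\Phi\int_{h={\rm const}}X\,q\,NR^2dl,\qquad \int X=\frac1\Phi\int_\Sigma X\,NR^2dA .$$

Then $\langle1\rangle=1$ and $\int Xq^2=\int\langle X\rangle\,dh$. On $H$ the average is weighted by $R^2dl$.

On the comparison string, $u$ and $y$ are functions $u_0(h)$ and $y_0(h)$. In terms of $\eta=r_0/r\in(0,1)$, and with a prime for $d/dh$,

$$y_0=\eta^3,\qquad E_0=e^{2u_0}=1+\epsilon\eta^2-(1+\epsilon)\eta^3,\qquad \eta'=-\frac{r_0E_0}{\kappa_H\eta^2}. \tag{5.2}$$

We regard $\eta$ as a function of $h$ from now on. Differentiating,

$$y_0'=-\frac{6E_0}{3+\epsilon},\qquad y_0''=2u_0'y_0',\qquad u_0'=1-\frac{2\epsilon(1-\eta)}{(3+\epsilon)\eta},\qquad -u_0''=e_0\equiv\frac{E_0}{\kappa_H^2\eta^4}. \tag{5.3}$$

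It follows that

$$e_0\,|dh|=c_0\,\frac{d\eta}{\eta^2},\qquad c_0=\frac1{\kappa_Hr_0}\le\epsilon, \tag{5.4}$$

and also that

$$0\le u_0-h\le\epsilon,\qquad E_0\asymp1-y_0\asymp e^{2h},\qquad y_0\asymp\min(|h|,1).$$

On the actual solution, put $\delta=u-u_0(h)$. This is smooth on the Euclidean section, vanishes at infinity, and has $\delta_2=u_2$. Since $U\geq0$ and $b\ge b_0$,

$$-1\le\delta\le C+|h| . \tag{5.5}$$

Using $R^{-2}=Eq^2/\zeta^2$, its source is

$$S\equiv-\Delta\delta=R^{-2}-e_0q^2=e_0q^2\left[e^{2\delta}(y_0/y)^{4/3}-1\right]. \tag{5.6}$$

Our norm is

$$\|S\|=\int y_0^{1/2}\,|S| .$$

It is finite, because at large $r$ we have $N\,dA\sim dr\,d\rho$ and $y_0^{1/2}=O(r^{-5/4})$.

We will repeatedly integrate against Lipschitz test functions, using Kato's inequality $\Delta X_+\ge{\bf 1}_{X>0}\,\Delta X$, where $X_\pm=\max(\pm X,0)$. The boundary terms are handled in the same way each time.

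* The branes contribute nothing, because of the Neumann conditions.
* Around $H$ we remove a tube whose area tends to zero, so bounded flux densities contribute nothing.
* At infinity we replace $|h|$ in the test function by $(|h|-\lambda)_+$, and let $\lambda\to0$. The extra term is a level average of a function which vanishes at infinity.

Testing $\Delta|\delta|\ge-|S|$ against $\min(|h|,|h_1|)$ gives $\langle|\delta|\rangle(h_1)\le\int\min(|h|,|h_1|)\,|S|$. Hence

$$\langle|\delta|\rangle\le C\left(|h|^{1/2}+|h|\right)\|S\| . \tag{5.7}$$

Next, test $-\Delta\delta=S$ against $\min(|h|,1)\,\delta/(2+\delta)$. The cross term is the average, at $h=-1$, of $\int_0^\delta\lambda\,d\lambda/(2+\lambda)$. This is nonnegative and can be dropped, leaving

$$\int\frac{y_0|\nabla\delta|^2}{(2+\delta)^2}\le C\|S\| . \tag{5.8}$$

### 5.2 The gradient in the bulk

We next bound the excess of $y$ over $y_0$. Equation (3.3), together with $\Delta u=-R^{-2}$, gives

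$$\Delta(ye^{-u})\ge W\,ye^{-u},\qquad W=u_1^2+R^{-2} . \tag{5.9}$$

We compare $y$ with

$$Y=y_0+\Gamma\delta,\qquad \Gamma=\sqrt{E_0}\int_0^{y_0}\frac{dy_0}{\sqrt{E_0}}\asymp y_0\sqrt{E_0} .$$

The function $\Gamma$ is chosen to obey $\Gamma'=y_0'+u_0'\Gamma$, which cancels the term linear in $\delta_1$ in what follows. We find $(\Delta-W)(Ye^{-u})=e^{-u}\mathcal Q$, where

$$\begin{aligned}\mathcal Q&=\Delta Y-2\nabla u\cdot\nabla Y+Yu_2^2\\&=(\Gamma''-2u_0'\Gamma')\,\delta q^2-2\Gamma'\delta\,q\delta_1-\Gamma S-2\Gamma|\nabla\delta|^2+Y\delta_2^2 .\end{aligned} \tag{5.10}$$

By (5.3), the coefficients satisfy

$$|\Gamma'|\le C\sqrt{E_0},\qquad |\Gamma''-2u_0'\Gamma'|=\left|u_0'y_0'-(u_0'^2+e_0)\Gamma\right|\le C\sqrt{E_0}/\eta .$$

Let $\mathcal P$ be the set on which $y>Y$. Since $y\le1$, we have $\delta\le(1-y_0)/\Gamma\le C/y_0$ there. Together with (5.5), this shows that $|\delta|\le C$ on $\mathcal P$. Applying the Cauchy-Schwarz inequality to the second term of (5.10),

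$$|\mathcal Q|\le C\left[y_0|S|+y_0|\nabla\delta|^2+y_0^{-1}\sqrt{E_0}\,|\delta|q^2\right]\quad\text{on }\mathcal P .$$

Thus (5.7) and (5.8) give $\int_{\mathcal P}|\mathcal Q|\le C\|S\|$.

The function $\mu=(y-Y)_+e^{-u}$ obeys

$$(\Delta-W)\mu\ge-{\bf 1}_{\mathcal P}\,e^{-u}|\mathcal Q| .$$

For a given $h_1<0$, we test this against

$$\psi=\min\left(e^{u+1-h_1},\,1,\,|h|/|h_1|\right).$$

Since $u\ge h$, the first entry can be strictly smallest only where $h<h_1-1$. It obeys $\Delta e^u\le(W+u_2^2)e^u$. The other two entries are harmonic, and their kink at $h_1$ produces a level average. Near $H$, $\mu$ and $|\nabla\psi|$ are bounded, while $\psi=O(\sqrt E)$ and $|\nabla\mu|=O(1/\sqrt E)$, so there is no boundary term. The terms in $W$ cancel, and we obtain

$$\frac{\langle\mu\rangle(h_1)}{|h_1|}\le e^{1-h_1}\left[\int_{\mathcal P}|\mathcal Q|+\int_{\mathcal P\cap\{h<-1\}}(y-Y)\,\delta_2^2\right]\le Ce^{-h_1}\|S\| .$$

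On $\mathcal P$ we have $e^u\le Ce^h$, so $\langle(y-Y)_+\rangle\le C|h|\,\|S\|$. Combining this with (5.7),

$$\big\langle|\delta|+(y/y_0-1)_+\big\rangle\le C(1+|h|)\,\|S\| . \tag{5.11}$$

### 5.3 The gradient at the horizon

To use (3.4) we need the slope of $y$ at $H$, which requires a different comparison function. On the region $h\le-1$, define

$$G=Ee^{\varphi},\qquad \varphi=\varphi_0(h)+\beta(h)\,\delta,$$

where

$$\varphi_0=\ln\frac{1-y_0}{E_0}=-\ln\left(1+\frac{\epsilon\eta^2}{1+\eta+\eta^2}\right),\qquad \beta=-e^{-u_0-\varphi_0}\int_{-\infty}^he^{u_0+\varphi_0}\varphi_0'\,dh .$$

Thus $G=(1-y_0)e^{(2+\beta)\delta}$. The function $\beta$, and the first two derivatives of $\beta$ and $\varphi_0$, are all $O(\epsilon E_0)$. By (5.5), $|\varphi|\le C$.

Let

$$\mathcal R=\Delta\ln G+(2u_1+\partial_1\varphi)\,\partial_1\varphi .$$

Its two ingredients are

$$\Delta\ln G=(2u_0''+\varphi_0''+\beta''\delta)q^2+2\beta'q\delta_1-(2+\beta)S,\qquad \partial_1\varphi=(\varphi_0'+\beta'\delta)q+\beta\delta_1 .$$

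At $\delta=0$, the coefficient of $q^2$ in $\mathcal R$ vanishes because $y_0''=2u_0'y_0'$. The coefficient of $q\delta_1$ is $2[\beta'+(u_0'+\varphi_0')\beta+\varphi_0']$, which vanishes by the definition of $\beta$. What remains obeys

$$|\mathcal R|+|\beta|\,\delta_2^2\le C\left[|S|+E_0(|\delta|+\delta^2)q^2+E_0|\nabla\delta|^2\right].$$

By (5.5), $E_0\le C/(2+\delta)^2$ and $\delta^2\le C(1+|h|)|\delta|$. Thus (5.7) and (5.8) give

$$\int_{h\le-1}\left(|\mathcal R|+|\beta|\,\delta_2^2\right)\le C\|S\| . \tag{5.12}$$

Now write $1-y=Gm$. The function $m$ is smooth up to $H$, and positive off it. Put $w=G^2/E$, and note that $\partial_2\ln G=(2+\beta)u_2$. The inequality $\Delta y\ge2u_1y_1$ becomes

$$w^{-1}\nabla\cdot(w\nabla m)+2u_2m_2+m\left[(2+\beta)^2u_2^2+\mathcal R\right]\le0 .$$

On substituting $m=(\sqrt m)^2$, the transverse terms are

$$2\left(\partial_2\sqrt m+u_2\sqrt m\right)^2+\left[(2+\beta)^2-2\right]m\,u_2^2\ge0 .$$

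Hence $\nabla\cdot(w\nabla\sqrt m)\le-\tfrac12w\sqrt m\,\mathcal R$. The function $F=(1-\sqrt m)_+$ therefore obeys

$$\nabla\cdot(w\nabla F)\ge-\tfrac12w|\mathcal R| . \tag{5.13}$$

Note that $F$ is Lipschitz up to $H$, since $m$ is nonnegative and $C^{1,1}$ after doubling across the branes.

We test (5.13) against $\vartheta(h)/G$, where $\vartheta$ is a fixed smooth cutoff, equal to $1$ for $h\le-2$ and to $0$ for $h\ge-1$. A direct calculation gives

$$\nabla\cdot(w\nabla G^{-1})=-e^{\varphi}\left[\mathcal R+\beta(2+\beta)\delta_2^2\right].$$

This time there is a boundary term at the horizon, because $w|\nabla G^{-1}|/q\to2/(1+\epsilon/3)$. The derivatives of $\vartheta$ contribute only in the band $-2\le h\le-1$, where $\delta$ is bounded. We obtain

$$\langle F\rangle_H\le C\int_{h\le-1}\left(|\mathcal R|+|\beta|\,\delta_2^2\right)+C\int_{-2\le h\le-1}\left(Fq^2+|\nabla\delta|^2\right).$$

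In the band, $F\le(1-m)_+\le C[(y-y_0)_++|\delta|]$. Thus (5.8), (5.11) and (5.12) show that

$$\langle F\rangle_H\le C\|S\| . \tag{5.14}$$

On $H$ we have $e^{\varphi}=(1+\epsilon/3)^{-1}$, and $\zeta^2=\kappa_H^2y^{4/3}$ has slope $d\zeta^2/dE=-(3r_0^2+1)m$. Since $1-m\le2F$, equation (3.4) with $c=0$ implies (3.5) with $\hat r=r_0$ and $\phi=3F$. Using (5.1) to bound the last term of (3.6), we conclude that

$$\alpha\equiv r_0^2/r_A^2\le1+C\|S\| . \tag{5.15}$$

### 5.4 The volume of the wedge

So far we have bounded everything by $\|S\|$. To close the argument we must bound $S$ itself, and for this we return to the light rays of section 3.3.

Rescale $v\to r_0v$, so that $v=\eta$ on the comparison string. Along any ray $|dh/dx|\le\zeta$, and (5.2) gives

$$\frac{d\eta}{dv}\le1+\chi,\qquad \chi=e^{-2\delta}(y/y_0)^{2/3}-1 .$$

Let $\xi=\eta/v$ and $P=(\xi^{5/2}-1)_+$. Then $v\,d\xi/dv\le1+\chi-\xi$, and $(\xi-1)\,dP/d\xi\ge P$ by convexity. Hence

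$$\frac{d}{dv}\left(v^{1/2}P\right)\le-\tfrac12v^{-1/2}P+\tfrac52\,\chi_+\frac{\eta^{3/2}}{v^2}.$$

Multiply by the nonincreasing function $a$, and integrate from $C_r$ until the ray either stops or reaches $x=x_1$. The initial term is at most $\eta^{5/2}/v^2=O(r^{-1/12})$. Therefore

$$\int\frac{aP}{v^{1/2}}\,dv+2a\,v^{1/2}P\Big|_{\rm end}\le5\int a\chi_+\frac{\eta^{3/2}}{v^2}\,dv+o(1), \tag{5.16}$$

uniformly over the rays.

Since $\eta\le1$, we have

$$\frac{\eta^{3/2}}{v^2}\le\frac{\min(v,1)^{3/2}}{v^2}+\frac{P}{v^{1/2}},$$

and the first term on the right integrates to at most $2+(1-1/v_{\rm end})_+$.

Let $D$ be the final value of $a\xi^2$ on rays which reach $x_1$, and let $D=0$ on the others. Then $D\le v_{\rm end}^{-2}$. For large $x_1$, we also have $\eta\ge1/4$ at $x=x_1$. Using $(\xi^2-1)_+\le\xi^{-1/2}P$, we find

$$(1-1/v_{\rm end})_+\le1-D+(D-1)_+\le1-D+2a\,v^{1/2}P\Big|_{\rm end}.$$

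Together with (5.16), this gives, on every ray,

$$\int a\,\frac{\eta^{3/2}}{v^2}\,dv\le3-D+5\int a\chi_+\frac{\eta^{3/2}}{v^2}\,dv+o(1).$$

Now average over the rays with the measure $d\omega/\mathcal V$. By (3.9), the average of $D$ is at least $(1-o(1))/\alpha$. By (3.8), multiplying by $c_0\alpha$ turns the averaged ray integrals into bulk integrals weighted by $R^{-2}$. Letting first $x_1$ and then $r$ tend to infinity,

$$\int\frac{y_0^{1/2}}{R^2}\le c_0(3\alpha-1)+5\int\frac{y_0^{1/2}\chi_+}{R^2}.$$

By (5.4), $\int y_0^{1/2}e_0q^2=2c_0$. Subtracting this,

$$\int y_0^{1/2}S\le3c_0(\alpha-1)+5\int\frac{y_0^{1/2}\chi_+}{R^2}. \tag{5.17}$$

### 5.5 Uniqueness

From (5.6) we have $R^{-2}=e_0q^2e^{-2\delta}(1+\chi)^{-2}$. Since $\delta\ge-1$, both $\chi_+/R^2$ and the negative part of $S$ are controlled by the same quantity:

$$S_-+\frac{\chi_+}{R^2}\le C\,e_0q^2\left[|\delta|+(y/y_0-1)_+\right].$$

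This is where the size of the black hole enters. By (5.11) and (5.4),

$$\int y_0^{1/2}\left(S_-+\frac{\chi_+}{R^2}\right)\le Cc_0\|S\|\int_0^1\frac{1+|h|}{\eta^{1/2}}\,d\eta\le C\epsilon\|S\| , \tag{5.18}$$

since $|h|$ grows only logarithmically as $\eta\to1$. Pulling together (5.15), (5.17) and (5.18),

$$\|S\|=\int y_0^{1/2}S+2\int y_0^{1/2}S_-\le C\epsilon\,\|S\| .$$

For $r_0$ large enough that $C\epsilon<1$, it follows that $S=0$.

Now (5.17) and (5.18) give $\alpha\ge1$, while (5.15) gives $\alpha\le1$. Also $F=0$ on $H$, by (5.14). Thus (3.5) holds with $\phi=0$ and $\hat r=r_0=r_A$. This is the equality case of section 3.2, so the solution is the black string. This proves **A**.

## 6. Outlook

We have shown that a large static, spherical black hole stretching between two KR branes has no alternative bulk geometry, provided its critical impact parameter is bounded below. The induced metric on each brane is exactly Schwarzschild-adS, and the effective stress tensor is proportional to the metric. Within this class, the absence of thermal radiation found in [9, 11] cannot be attributed to having chosen the wrong solution. Stability was never used, so there are no unstable static competitors in this class either.

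The result does not reach everything suggested in [9, 11]. The threshold $r_c$ depends on the tensions and on $b_0$. We have not computed its value, and have not shown that it is of the order of the adS length. Some lower limit on size is to be expected, given the nonuniform phases of [12, 13]. We have also assumed spherical symmetry, and a horizon which joins the two branes. Black holes localized on one brane have an axis on which $R=0$, so they have $b=0$ and lie outside the theorem.

It would be interesting to know the sharp threshold. A natural guess is that every solution with $b^2\ge4/5$ is the string, since this is the value at which the specific heat of the string changes sign. We have no proof of this, and leave it as an open question.
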